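# Transition Temperature of the Repulsive Bose Gas at Arbitrary Density and Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the Bose-Einstein condensation temperature $T_c$ of a homogeneous three-dimensional gas without assuming that it is dilute or weakly interacting. For every repulsive potential that decreases with distance, and every density $n$, we prove $T_c\le CT_c^{(0)}[1+\alpha\ln(2+\alpha)]$. Here $\alpha=an^{1/3}$, $a$ is the scattering length, $T_c^{(0)}$ is the ideal-gas value, and $C$ is an absolute constant. The growth of $T_c$ with $a$ is therefore at most log-linear, whatever the strength and range of the potential. The proof derives a bound on local particle numbers from the mean density alone, and converts it into exponential decay of correlations.

## I. Introduction

How far can repulsion raise the condensation temperature of a Bose gas? Decades of work have addressed this question through expansions in the gas parameter $\alpha=an^{1/3}$, and the existing rigorous bounds are also asymptotic in small $\alpha$. In this paper we obtain a bound that holds for all $\alpha$.

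In units $\hbar=2m=k_B=1$, we study

$$
H=\sum_i(-\Delta_i-\mu)+\sum_{i<j}v(|x_i-x_j|)
$$

on the bosonic Fock space over a cube $\Lambda$ with Dirichlet walls. The potential $v\ge0$ is non-increasing and not identically zero, and

$$
I(r)=\int_{|x|>r}v\,d^3x
$$

is finite for large $r$. Infinite values are allowed and are defined through the limit of $\min(v,j)$. We write $\beta=1/T$, $\lambda=\sqrt{4\pi\beta}$ and $T_c^{(0)}=4\pi[n/\zeta(\tfrac32)]^{2/3}$.

Let $\gamma$ be the one-body density matrix. We define $T_c$ as the supremum of the temperatures at which $\|\gamma\|$ is unbounded along some sequence of grand-canonical states, in growing cubes, with mean density tending to $n$. Condensation requires $\|\gamma\|$ to grow like the volume, so it cannot occur above $T_c$.

Our main result is that, for all such potentials and all densities,

$$
T_c\le C\,T_c^{(0)}\,[\,1+\alpha\ln(2+\alpha)\,].\tag{1}
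$$

Throughout, $C$ denotes an absolute constant, which may change from line to line. If $v$ has finite range, however long, and is continuous where it is finite, we also obtain

$$
\frac{T_c-T_c^{(0)}}{T_c^{(0)}}\le C\,[\,\sqrt\alpha+\alpha\ln(2+\alpha)\,]\qquad\text{for all }\alpha>0.\tag{2}
$$

The gain over earlier work lies in the range of validity. We do not sharpen the asymptotics at $\alpha\to0$, we prove no lower bound on $T_c$, and our constants are large.

Haque and Ruckenstein [1] studied the weakly repulsive gas in a quasiparticle approximation. They found a positive shift that is linear or log-linear in $a$, one of their regularizations giving $a\sqrt{|\ln a|}$. Baym and collaborators [2] had argued for a purely linear shift $c_1\alpha$. Simulations of the classical field theory give $c_1\approx1.3$ [3], and Arnold, Moore and Tomášik [4] obtained the second-order terms. Beyond the dilute regime, path-integral simulations are available for particular potentials [5].

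The closest rigorous work is that of Seiringer and Ueltschi [6], who bounded the relative shift by $(5.09+o(1))\sqrt\alpha$. Nam, Nguyen, Stuhl and Suhov [7] recently lowered the coefficient to $3.524$. Both results concern a fixed finite-range potential as $n\to0$. Both rest on a comparison with the ideal gas that requires $\mu<0$, whereas a dense, strongly repulsive fluid has large positive $\mu$.

For strongly interacting systems, Emery and Kivelson [8] proposed that $T_c$ is limited by the phase stiffness times a coarse-graining length. Hazra, Verma and Randeria [9] discuss why a rigorous three-dimensional bound of this kind is difficult. Since the stiffness is at most of order $n$, eq. (1) has the Emery-Kivelson form up to a logarithm, with length $\max(a,n^{-1/3})$.

## II. The World-Line Approach

Divide space into cubic cells of side $\ell$, labelled by $c\in\mathbb Z^3$, and let $N_c$ be the number of particles in cell $c$. Distances between labels are taken in the maximum norm. For a function $W$ of the particle positions, put $Z[W]=\mathrm{Tr}\,e^{-\beta(H-W)}$ and $Z=Z[0]$.

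Let $f,f'\ge0$ be normalized wave functions supported in different cells $c,c'$. With $\hat b$ the annihilation operator, define

$$
A=\hat b^\dagger(f)\,\hat b(f')\,\mathbf 1[N_c+N_{c'}\le N_*],\qquad \|A\|\le N_* .
$$

By the Feynman-Kac formula [10], $\langle A\rangle$ is the total mass of a positive measure $\mathsf P$ on finite families of continuous paths $\omega_i:[0,\beta]\to\Lambda$. Let $X_t$ be the configuration at time $t$. Then $X_\beta$ is obtained from $X_0$ by replacing one point $y$ in cell $c'$ with a point $x$ in cell $c$.

We use two properties of $\mathsf P$. The first is immediate:

$$
\int e^{\int_0^\beta W(X_t)dt}\,d\mathsf P=\frac{\mathrm{Tr}\,Ae^{-\beta(H-W)}}{Z}\le N_*\frac{Z[W]}{Z}.\tag{3}
$$

In particular, the total mass is at most $N_*$.

The second limits the motion of the particles, independently of $v$ and $\mu$. Let $F_1,\dots,F_k$ be bounded, symmetric, complex Lipschitz functions of the configuration. Suppose they depend on the particles in $k$ disjoint regions, and that $\sum_i|\nabla_iF_l|^2\le\Gamma$ for each $l$. Say that $F$ *oscillates* if $|F(X_t)-F(X_{t'})|\ge1$ for some $t,t'$. Then

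$$
\mathsf P(F_1,\dots,F_k\text{ all oscillate})\le N_*\,p(\beta\Gamma)^k,\qquad
p(u)=4\sum_{q\ge1}2^q e^{-2^{q/2}/1024u}.\tag{4}
$$

This is proved in the Appendix. Note that $p(u)\to0$ as $u\to0$.

## III. Critical Temperature and Local Density

We first reduce the problem to an estimate on local particle numbers.

**Criterion.** *Suppose that, for some $M\ge2$ and every finite set $S$ of cells,*

$$
Z\Big[\,TM^{-2}\sum_{c\in S}N_c^2\,\Big]\le e^{|S|}Z.\tag{5}
$$

*If $T\ge CM\ln M/\ell^2$, then*

$$
\|\mathbf 1_c\,\gamma\,\mathbf 1_{c'}\|\le CMe^{-|c-c'|}\quad\text{for all }c,c'.\tag{6}
$$

By the Schur test, (6) bounds $\|\gamma\|$ uniformly in the volume.

The idea is that one unit of particle current must flow from $y$ to $x$. The current through a cell face is an integer, and (4) shows that it is usually zero. For the rest of this section we rescale to $\ell=1$ and centre the cells at the integer points.

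### A. Current through a Face

Each nearest-neighbour bond $e=(c_1,c_2)$, oriented along a positive axis, pierces one face. We call the boundary of that face the *rim* of $e$, and write $d$ for the distance to it.

Take coordinates $z$ centred on the face, with $z_1$ along $e$. Put $h=\tfrac12-\max(|z_2|,|z_3|)$ and define

$$
u_e^0=e^{i\theta_e},\qquad\theta_e=\pi(1+z_1/h)\quad\text{on the octahedron }|z_1|<h,
$$

with $u^0_e=1$ elsewhere. This is a vortex ring, continuous away from the rim. In the octahedron, $d^2=z_1^2+h^2\le 2h^2\le\tfrac12$, so $|\nabla u_e^0|\le2\pi/d$. The closed octahedra tile space.

### B. Core Divergence

The gradient energy of $u_e^0$ diverges logarithmically at the rim. Fix $E\ge4$, put $r_0=1/(2\sqrt E)$, and define

$$
u_e=\min(1,d/r_0)\,u_e^0,\qquad w_e=\Big(\frac1{\max(d,r_0)}-1\Big)_+ .
$$

These satisfy

$$
|\nabla u_e|\le Cw_e,\qquad|\nabla w_e|\le4E,\qquad\int w_e^2\,d^3z\le C\ln E.\tag{7}
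$$

Hypothesis (5) does not prevent particles from gathering along a rim. We therefore distort space at random, as in the deformation argument of Federer and Fleming [11]:

$$
\Phi(z)=z+\sum_c\chi(z-c)\,\xi_c,\qquad\chi(z)=\prod_{j=1}^3(1-|z_j|)_+ .
$$

The $\xi_c$ are independent and uniform in $[-\frac12,\frac12]^3$. The map $\Phi$ has Lipschitz constant at most $C$ and changes each coordinate by at most $\frac12$. For fixed $z$, some $\chi(z-c)$ is at least $\frac18$, so $\Phi(z)$ has probability density at most $8^3$. We do not need $\Phi$ to be invertible.

For a configuration $X$, set

$$
G_e^2=\sum_iw_e(\Phi x_i)^2,\qquad
F_e=\min\big\{1,(2-G_e/\sqrt E)_+\big\}\prod_iu_e(\Phi x_i).
$$

Both depend only on the particles and the $\xi_c$ in the *block* $B_e$, consisting of the $7^3=343$ cells within distance 3 of $c_1$.

By (7), the gradient of the product has length at most $CG_e$, and that of $G_e$ has length at most $CE$. Since $F_e$ vanishes for $G_e>2\sqrt E$,

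$$
\sum_i|\nabla_iF_e|^2\le CE.\tag{8}
$$

Call $e$ *good* if the following three conditions hold, and *bad* otherwise:

- $B_e$ contains neither $x$ nor $y$;
- $G_e(X_t)^2\le E$ at some time $t$;
- $F_e$ does not oscillate.

Let $e$ be good. At a time when $G_e^2\le E$, no $\Phi x_i$ is within $r_0$ of the rim, because such a point has $w_e=2\sqrt E-1>\sqrt E$. Hence $|F_e|=1$ at that time, and $F_e(X_t)$ stays in an open half-plane not containing zero. In particular, no path $\Phi\omega_i$ meets the rim. Moreover $F_e(X_\beta)=F_e(X_0)$, so the continuous argument of $F_e$ returns to its initial value:

$$
\sum_i\Big[\arg u_e^0(\Phi\omega_i(t))\Big]_{t=0}^{t=\beta}=0.\tag{9}
$$

### C. Chains of Bad Bonds

We claim that $c'$ is joined to $c$ by bad bonds. Let $\mathcal A$ be the set of sites so joined to $c'$. It is finite, since bonds far from $\Lambda$ are good. Suppose that $c\notin\mathcal A$.

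On the octahedron of $e=(c_1,c_2)$ define

$$
\sigma=\mathbf 1_{\mathcal A}(c_1)+\frac{\theta_e}{2\pi}\big[\mathbf 1_{\mathcal A}(c_2)-\mathbf 1_{\mathcal A}(c_1)\big].
$$

These pieces join to a function that is continuous except on the rims of the boundary bonds of $\mathcal A$. Off those rims,

$$
e^{2\pi i\sigma}=\prod_{e\in\partial\mathcal A}(u_e^0)^{\pm1}.
$$

All boundary bonds are good, so (9) gives

$$
0=\sum_i\big[\sigma(\Phi\omega_i(\beta))-\sigma(\Phi\omega_i(0))\big]=\sigma(\Phi x)-\sigma(\Phi y).
$$

Bonds whose blocks contain $x$ or $y$ are bad. So all sites within distance 3 of $c'$ belong to $\mathcal A$, and none within distance 3 of $c$ does. This gives $\sigma(\Phi y)=1$ and $\sigma(\Phi x)=0$, a contradiction.

Thus one of at most $6^D$ self-avoiding paths of length $D=|c-c'|$ from $c'$ is entirely bad. Each block meets boundedly many others. Hence there is an absolute $C_1$ such that, for $D\ge C_1$, each path contains $3k$ bonds, $k=\lceil D/C_1\rceil$, whose blocks are disjoint and avoid $c$ and $c'$. Fix such a choice for each path.

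Let $\bar N_e$ be the time average of the particle number in $B_e$, and let $K$ be a large constant. Each chosen bond is of one of the three types below, so some $k$ of them share a type. We bound the $\mathsf P$-mass of this event for $k$ given bonds, averaged over $\xi$.

**Type 1: $\bar N_e>KM$.** By Cauchy-Schwarz, the time average of $\sum_{c\in B_e}N_c^2$ exceeds $K^2M^2/343$. Eqs. (3) and (5) bound the mass by $N_*\exp[-k(K^2/343-343)]$.

**Type 2: $\bar N_e\le KM$, but $G_e^2>E$ at all times.** Fix the paths. By (7) and the density bound on $\Phi(z)$, the time average of $G_e^2$ has $\xi$-expectation at most $CKM\ln E$. Disjoint blocks involve independent $\xi$'s. Markov's inequality bounds the mass by $N_*(CKM\ln E/E)^k$.

**Type 3: $F_e$ oscillates.** Eqs. (4) and (8) bound the mass by $N_*\,p(C\beta E)^k$ for every $\xi$.

Define $\epsilon$ by $8\epsilon=(18e^2)^{-C_1}$. First choose $K$ large. Then take $E=K'M\ln M$ with $K'$ large, and finally require $\beta E$ to be small. The last requirement is the condition $T\ge CM\ln M$. With these choices each of the three bounds is at most $N_*\epsilon^k$. Summing over paths, types and subsets gives

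$$
\langle A\rangle\le6^D\cdot3\cdot2^{3k}\,N_*\epsilon^k\le N_*e^{-2D}.
$$

It remains to remove the cutoff $N_*$. The inequality $Z[W]\ge Ze^{\beta\langle W\rangle}$ and (5) give $\langle N_c^2\rangle\le M^2$. The operator $\hat b^\dagger(f)\hat b(f')$ commutes with $N_c+N_{c'}$ and has norm at most $j$ on the eigenspace with eigenvalue $j$. Therefore

$$
\langle\hat b^\dagger(f)\hat b(f')\rangle\le N_*e^{-2D}+4M^2/N_* .
$$

The choice $N_*=Me^D$ gives $5Me^{-D}$. For $D<C_1$, Cauchy-Schwarz gives the bound $M$. The kernel of $\gamma$ is non-negative, so it suffices to consider $f,f'\ge0$. This proves (6).

## IV. Local Density from Mean Density

We now establish (5). This cannot be done by assuming a uniform fluid, since a repulsive system may crystallize or form dense clusters. Superstability estimates [12] control local particle numbers for a given potential and chemical potential. Here we need a bound in terms of $n$, with constants independent of both.

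**Decay estimate.** *There is an absolute constant $C_0$ with the following property. Let $\ell\ge n^{-1/3}$, and suppose that*

$$
T\ge C_0\,n\ell\,\ln(2+n\ell^3),\qquad
I(\ell)\le\int_{n^{-1/3}<|x|<\ell}v\,d^3x+\frac{T}{C_0n}.\tag{10}
$$

*Then, for every cube of side at least $n^{-1/3}$ and every $\mu$ with $\langle N\rangle\le n|\Lambda|$,*

$$
\|\mathbf 1_c\,\gamma\,\mathbf 1_{c'}\|\le Cn\ell^3e^{-|c-c'|}.\tag{11}
$$

For $\mu<0$ we have the standard comparison [6, 13]

$$
0\le\gamma(x,y)\le\sum_{j\ge1}e^{j\beta\mu}(4\pi j\beta)^{-3/2}e^{-|x-y|^2/4j\beta}.\tag{12}
$$

If $\mu\le-T$, the integral of the right side against $\exp(|x-y|_\infty/\ell)$ is at most $6\sum_je^{-j+j\beta/\ell^2}\le C$. The Schur test then gives (11).

Assume from now on that $\mu>-T$, and define

$$
L=\frac{n^{-1/3}}{20},\qquad M_0=\frac{\ell^3}{L^3},\qquad\nu=T\ln\frac{L^3}{\lambda^3},\qquad\kappa=\mu+\nu .
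$$

For large $C_0$ we have $\nu\ge11T$ and hence $\kappa\ge10T$. We will also use that an ideal Dirichlet gas in a volume $V$, at fugacity $z\le\frac12$, has $\ln Z\le2zV/\lambda^3$.

### A. Strength of the Potential

The density can be as low as $n$ only if the potential is strong on the scale $L$:

$$
I(L)>\kappa L^3/16.\tag{13}
$$

Suppose (13) fails. Place $P\ge|\Lambda|/(8L)^3$ cubes of side $L$ on a lattice of spacing $4L$ inside $\Lambda$, and confine one particle to each.

Cubes with lattice displacement $j\in\mathbb Z^3\setminus\{0\}$ are at least $2L|j|$ apart. The cubes of side $L/2$ centred at $3Lj/2$ are disjoint and lie in $L<|x|\le2L|j|$. Monotonicity of $v$ therefore gives

$$
\sum_{j\neq0}v(2L|j|)\le8I(L)/L^3 .
$$

The partition function of one confined particle is at least $(L/\lambda-1)^3\ge(L/2\lambda)^3$. Hence

$$
\ln Z\ge P\Big[\beta\kappa-\ln8-\frac{4\beta I(L)}{L^3}\Big]\ge\frac{\beta\kappa|\Lambda|}{1024L^3}.
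$$

On the other hand, convexity in $\mu$ and $v\ge0$ give

$$
\ln Z(\mu)\le\ln Z(\mu-2\kappa)+2\beta\kappa\langle N\rangle
\le\frac{|\Lambda|}{L^3}\Big[2e^{-\beta\kappa}+\frac{2\beta\kappa}{8000}\Big].
$$

These two bounds are incompatible for $\beta\kappa\ge10$, which proves (13).

Put $J=\int_{L<|x|<\ell}v\,d^3x$. The second condition in (10) gives $I(L)\le2J+T/(C_0n)$. For large $C_0$ the last term is at most $\kappa L^3/32$, so

$$
J>\kappa L^3/64.\tag{14}
$$

The rest of the derivation of (5) uses $v$ only through (14) and monotonicity. We may therefore replace $v$ by $\min(v,j)$ with $j$ large, and let $j\to\infty$ in the final inequality.

### B. Energy of a Crowded Cell

Let $s(t)=\sup\{r\le\ell:v(r)>t\}$, with $s(t)=0$ if this set is empty. Then

$$
v(r)\ge\int_0^\infty\mathbf 1[r<s(t)]\,dt,\qquad J\le\frac{4\pi}3\int_{s(t)>L}s(t)^3\,dt .
$$

For $L<s\le\ell$, a cell can be divided into at most $(3\ell/s)^3$ cubes of diameter less than $s$. By Cauchy-Schwarz, the number of pairs in the cell at distance less than $s$ is at least

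$$
\frac12\Big[\frac{N_c^2s^3}{27\ell^3}-N_c\Big].
$$

If $N_c\ge54M_0$, this is at least $N_c^2s^3/(108\ell^3)$.

Integrate over $t$ and use (14). With $\eta=1/60000$, the interaction energy within the cell satisfies

$$
V_c\ge\frac{2\eta\kappa N_c^2}{M_0}-\kappa M_0.\tag{15}
$$

This also holds for $N_c<54M_0$, where the right side is negative.

### C. Localization

Consider only cells that meet $\Lambda$. For a set $S$ of them, let

$$
U_S=\frac{\eta\kappa}{M_0}\sum_{c\in S}N_c^2,\qquad
\Xi=\max_{S\neq\emptyset}\frac1{|S|}\ln\frac{Z[U_S]}Z .
$$

By (15), $\Xi$ is finite in each finite volume. We bound it in terms of itself.

Let $S^+$ consist of the cells within distance 1 of $S$, so that $|S^+|\le27|S|$. Put

$$
\varphi(x)=\tfrac\pi2\min\{1,\mathrm{dist}_\infty(x,S)/\ell\},
$$

where the distance is to the union of the cells in $S$. Then $|\nabla\varphi|^2\le(\pi/2\ell)^2\le\kappa$ on $S^+$, and $\nabla\varphi=0$ elsewhere.

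As in the usual Fock-space localization [14], let $\mathcal U$ be the second quantization of the isometry $\psi\mapsto(\psi\cos\varphi,\psi\sin\varphi)$. It maps Fock space into a tensor product of two Fock spaces. The first describes "inner" particles confined to $S^+$ by Dirichlet walls, and the second describes particles in $\Lambda$.

The kinetic energy changes according to

$$
|\nabla(\psi\cos\varphi)|^2+|\nabla(\psi\sin\varphi)|^2=|\nabla\psi|^2+|\nabla\varphi|^2|\psi|^2 .
$$

Functions of the total configuration are preserved by $\mathcal U$. On its range, all particles in $S$ are inner ones. Dropping the repulsion between the two groups gives the form inequality

$$
H-U_S\ge\mathcal U^\dagger\big[(H_{\rm in}-U_S-\kappa N)\otimes1+1\otimes(H-\kappa N_{S^+})\big]\mathcal U,
$$

where $N_{S^+}=\sum_{c\in S^+}N_c$. The min-max principle then gives

$$
Z[U_S]\le\mathrm{Tr}\,e^{-\beta(H_{\rm in}-U_S-\kappa N)}\;Z[\kappa N_{S^+}].\tag{16}
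$$

For the first factor, use (15) and $\mu=\kappa-\nu$:

$$
H_{\rm in}-U_S-\kappa N\ge\sum_i(-\Delta_i+\nu)+\sum_{c\in S^+}\Big[\frac{\eta\kappa N_c^2}{M_0}-2\kappa N_c-\kappa M_0\Big].
$$

Each bracket is at least $-\kappa M_0(1+1/\eta)$. The remaining ideal gas has $\ln Z\le2M_0|S^+|$, by the choice of $\nu$. So the first factor is at most $e^{C\beta\kappa M_0|S|}$.

For the second factor, use

$$
\kappa N_c\le\frac{\eta\kappa N_c^2}{54M_0}+\frac{27\kappa M_0}{2\eta}
$$

and the convexity of $t\mapsto\ln Z[tU_{S^+}]$. These give

$$
\ln\frac{Z[\kappa N_{S^+}]}Z\le C\beta\kappa M_0|S|+\frac1{54}\,\Xi\,|S^+| .
$$

Thus (16) implies $\Xi\le C\beta\kappa M_0+\Xi/2$. Hence $\Xi\le C_2\beta\kappa M_0$ for an absolute constant $C_2\ge1$.

Finally, multiply $U_S$ by $1/(C_2\beta\kappa M_0)\le1$ and use convexity once more. The chemical potential cancels, and we obtain (5) with

$$
M=\sqrt{C_2/\eta}\;M_0=Cn\ell^3 .
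$$

For large $C_0$, the first condition in (10) implies the temperature condition of the Criterion. This proves (11).

## V. Dependence on the Scattering Length

### A. Arbitrary Gas Parameter

Let $R(r)$ be the regular zero-energy radial solution, so that $R''=vR/2$ and $R=r-a+o(1)$ at infinity. It is non-negative and convex, and vanishes at the origin. Hence $R\ge r-a$, and $rR'-R$ increases from a non-negative value to $a$. It follows that

$$
a\ge\int_{2a}^\infty rR''\,dr\ge\frac14\int_{2a}^\infty v\,r^2\,dr=\frac{I(2a)}{16\pi}.\tag{17}
$$

Choose $\ell=\max(2a,n^{-1/3})$. By (17), both conditions in (10) hold once

$$
T\ge Cn^{2/3}[1+\alpha\ln(2+\alpha)].
$$

Applying the decay estimate with $2n$ in place of $n$ covers every sequence of states whose density tends to $n$. This proves (1). It also shows that, above this temperature, the correlation length is at most of order $\max(a,n^{-1/3})$.

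For steep potentials a smaller $\ell$ is available. Suppose $r^sv(r)$ is non-increasing for some $s>3$, as for $v=g/r^s$. Put $B=2^{1/(s-3)}$. The integrals of $v$ over the shells $B^j<n^{1/3}|x|<B^{j+1}$ decrease at least by a factor 2 at each step. The second condition in (10) therefore holds with $\ell=Bn^{-1/3}$, and

$$
T_c\le CB\ln(2+B^3)\,T_c^{(0)}\tag{18}
$$

for every density and coupling strength.

### B. Matching to the Dilute Gas

To obtain (2) we use Theorem 2.1 and Lemma 2.4 of Ref. [7]. They apply to finite-range potentials that are continuous where finite. For fugacity $0<z<1$, the lower thermodynamic limit of the density is at least

$$
\lambda^{-3}\Big[g_{3/2}(z)-\frac{4a_{\rm eff}}\lambda\,g_{1/2}(z)\,g_{3/2}(z)\Big],\qquad g_s(z)=\sum_{j\ge1}\frac{z^j}{j^s}.
$$

Here, for any real $\psi\in H^1(\mathbb R^3)$,

$$
a_{\rm eff}\le\frac1\pi\int\big(2|\nabla\psi|^2+v|1-\psi|^2\big)\,d^3x+\frac{4\|\psi\|_2^2}{\pi\beta}.
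$$

Take $\psi=1$ for $r\le2a$, decreasing linearly to zero at $r=4a$. By (17), $a_{\rm eff}\le Ca$ whenever $a\le\lambda$, regardless of the range.

At $z=e^{-a/\lambda}$ we have $g_{1/2}\le\sqrt{\pi\lambda/a}$ and $g_{3/2}\ge\zeta(\frac32)-2\sqrt{\pi a/\lambda}$. The limiting density is therefore at least

$$
\lambda^{-3}\big[\zeta(\tfrac32)-C\sqrt{a/\lambda}\,\big].\tag{19}
$$

Let $\alpha\le\alpha_0$, with $\alpha_0$ a small absolute constant. By (1) we need only consider $T\le CT_c^{(0)}$, where $a/\lambda\le C\alpha$. Since $n\lambda^3=\zeta(\frac32)(T_c^{(0)}/T)^{3/2}$, the density $n$ is strictly below (19) once $T\ge T_c^{(0)}(1+C\sqrt\alpha)$.

The density increases with $z$, so in large cubes the fugacity is then below $e^{-a/\lambda}$. Eq. (12) bounds $\|\gamma\|$ uniformly. This proves (2) for $\alpha\le\alpha_0$. For $\alpha>\alpha_0$, eq. (2) follows directly from (1).

## VI. Concluding Remarks

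We have shown that $T_c/T_c^{(0)}$ is bounded by a single function of $an^{1/3}$, for all monotone repulsive potentials and all densities. No assumption is made about the phase of the system or the sign of the chemical potential. The step that makes the bound universal is Sec. IV, where the chemical potential and the shape of the potential both drop out of the local density estimate.

The logarithm in (1) comes from the energy of a vortex core and matters only at large $\alpha$. It is unrelated to the infrared logarithm proposed in Ref. [1] for small $\alpha$, which our bounds neither confirm nor exclude. We do not know whether the core logarithm can be removed, or whether some monotone potential attains linear growth at large $\alpha$. Eq. (18) shows that steep potentials do not.

## Appendix: Details for the World-Line Approach

We prove (4), starting from the exponential-weight method of Davies [15]. Related complex rotations were used by McBryan and Spencer and by Koma and Tasaki [16].

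Work at fixed particle number with $v$ bounded. Let $\epsilon_1\le\epsilon_2\le\cdots$ be the eigenvalues of $H$, and let $\mathfrak h$ be its quadratic form. Let $\Theta$ be real, bounded, symmetric and Lipschitz, with $|\nabla\Theta|^2\le\Gamma$. For $\psi_t=e^{-tH}\psi$,

$$
\frac d{dt}\|e^\Theta\psi_t\|^2=-2\mathfrak h(e^\Theta\psi_t)+2\big\||\nabla\Theta|\,e^\Theta\psi_t\big\|^2\le-2(\epsilon_1-\Gamma)\|e^\Theta\psi_t\|^2 .
$$

So $Q=e^\Theta e^{-\tau H}e^{-\Theta}$ has norm at most $e^{-\tau(\epsilon_1-\Gamma)}$.

Apply the same computation to the $j$-th antisymmetric power of the bosonic space, with $H$ and $\Theta$ summed over the $j$ copies. The lowest energy is now $\epsilon_1+\dots+\epsilon_j$, and the squared gradient is at most $j\Gamma$. Hence the singular values of $Q$ satisfy

$$
\prod_{l\le j}s_l(Q)\le\prod_{l\le j}e^{-\tau(\epsilon_l-\Gamma)}\qquad\text{for all }j.
$$

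Weyl's majorization inequality [17] converts this into the Schatten-norm bound

$$
\|Q\|_{\beta/\tau}\le e^{\tau\Gamma}\,(\mathrm{Tr}\,e^{-\beta H})^{\tau/\beta}.
$$

Now divide $[0,\beta]$ into intervals $[t_{j-1},t_j]$ of lengths $\tau_j$, and take functions $\Theta_j$ with $|\nabla\Theta_j|^2\le\Gamma_j$. Apply Hölder's inequality, with exponents $\beta/\tau_j$, to

$$
\mathrm{Tr}\,\Big(A\prod_je^{-\Theta_j}e^{-\tau_jH}e^{\Theta_j}\Big).
$$

Remove the truncation of $v$ by monotone convergence and sum over the particle number. The result is

$$
\int\exp\Big(\sum_j\big[\Theta_j(X_{t_j})-\Theta_j(X_{t_{j-1}})\big]\Big)d\mathsf P\le N_*\exp\Big(\sum_j\tau_j\Gamma_j\Big).\tag{A1}
$$

Next comes the usual dyadic chaining. Put $\delta_q=2^{-q/4}/16$, so that $\sum_{q\ge1}\delta_q<\frac13$. Suppose that, for all $q\ge1$, both $\mathrm{Re}\,F$ and $\mathrm{Im}\,F$ change by at most $\delta_q$ across every dyadic interval of length $\beta2^{-q}$. By continuity and the binary expansion of $t/\beta$, each stays within $\frac13$ of its initial value. Since $2\sqrt2/3<1$, the function $F$ does not oscillate.

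So each oscillating $F_l$ has a level $q_l$, one of $2^{q_l}$ intervals, and a component

$$
f_l\in\{\pm\mathrm{Re}\,F_l,\ \pm\mathrm{Im}\,F_l\}
$$

that increases by more than $\delta_{q_l}$ across that interval. Fix these choices and put $h_l=\delta_{q_l}2^{q_l}/(2\beta\Gamma)$.

In (A1), use the common refinement of the chosen intervals. Let $\Theta_j=\sum h_lf_l$, summed over those $l$ whose interval contains $[t_{j-1},t_j]$. The gradients of the $f_l$ are orthogonal almost everywhere, because they involve different particles. Therefore

$$
\sum_j\tau_j\Gamma_j\le\Gamma\beta\sum_lh_l^22^{-q_l}.
$$

By Markov's inequality, the event specified by these choices has mass at most

$$
N_*\prod_l\exp\big(-h_l\delta_{q_l}+\Gamma\beta h_l^22^{-q_l}\big)=N_*\prod_l\exp\Big(-\frac{2^{q_l/2}}{1024\,\beta\Gamma}\Big).
$$

Summing over all choices gives (4).
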